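\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\done}{\hfill\ensuremath{\Box}}

\begin{document}

\title{A Short Proof of the Capacity Theorem for the Multiple Access Channel
with Noncausal States at One Encoder and Strictly Causal States at the Other}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two-user state-dependent multiple access channel in which one
encoder knows a common message and the past states, while the other knows the
common message, an individual message and all the states. Zaidi, Piantanida and
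Shamai found its capacity region in the discrete memoryless case. We give a
short, self-contained proof of their theorem. The main observation is that the
state description of one block and the less informed encoder's input in the next
block can be chosen together, as a single Gel'fand-Pinsker codeword for the
common message. The optimal scheme then consists of two point-to-point
Gel'fand-Pinsker codes, decoded successively with a delay of one block. One
elementary inequality, due to Li and Anantharam, bounds the error probability of
both. The proof needs no typical sets, compression indices, binning, backward or
non-unique decoding, or Fourier-Motzkin elimination. The converse follows from
one telescoping sum.
\end{abstract}

\section{Introduction}

What an encoder can gain from knowing the state of a channel depends on when it
learns that state. For a single user, Shannon \cite{Sh58} treated causal
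knowledge and Gel'fand and Pinsker \cite{GP80} treated noncausal knowledge.
Strictly causal knowledge of a memoryless state is of no use to a single user.

With two encoders, past states can be useful. Lapidoth and Steinberg \cite{LS13}
showed that the encoders of a multiple access channel (MAC) can gain by jointly
describing past states to the receiver. Li, Simeone and Yener \cite{LSY13}
obtained inner bounds for such channels by adapting noisy network coding
\cite{LKEC11}. For the MAC with degraded message sets, Somekh-Baruch, Shamai and
Verd\'u \cite{SSV08} found the capacity region when only the encoder with both
messages sees the states, noncausally. Zaidi, Piantanida and Shamai
\cite{ZPS11,ZPS12} gave the past states to the other encoder as well, and
determined the capacity region in \cite[Theorem~1]{ZPS12}. Variants with delayed
states are treated in \cite{ZS14}.

\subsection{Studied Model}

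Our subject is the model of \cite{ZPS12}. At time $i$, Encoder~1 sends a
function of the common message $W_c$, the individual message $W_1$ and the whole
state sequence $S^n$. Encoder~2 sends a function of $W_c$ and $S^{i-1}$. The
receiver sees only the channel output and must recover both messages.

Two achievability arguments are given in \cite{ZPS12}, and we know of no later
simplification of them. The first uses noisy network coding. It decodes all
blocks at once, has seven error events, and sums over all sequences of
compression and bin indices. The second uses Wyner-Ziv binning, backward
decoding in four steps per block, and Fourier-Motzkin elimination. Both are
built on a three-layer superposition codebook.

\subsection{Main Contributions}

We prove \cite[Theorem~1]{ZPS12} in full, including the closedness of the region
and bounds on the auxiliary alphabets. The other results of that paper are not
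addressed. Two observations shorten the proof.

First, the state description does not have to be produced and then transported.
We treat the description $\dv V[k]$ of block $k$ and the input $\dv X_2[k+1]$ of
Encoder~2 in the next block as \emph{one} Gel'fand-Pinsker codeword, whose
message is the common message. Encoder~2 learns the state on which this codeword
depends just in time to send its half. The individual message is carried by an
ordinary Gel'fand-Pinsker code. In particular, forward decoding with a delay of
one block is optimal for this channel.

Second, such a scheme reaches only a corner point for each choice of the
auxiliary variables, but corner points are enough. Revealing $U$ to $V$ in a
fraction of the channel uses moves the corner along the sum-rate boundary. This
also handles the choices whose corner has a negative common rate.

The tools come from earlier work. Lemma~\ref{lem:match} is the finite case of
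the Poisson matching lemma of Li and Anantharam \cite{LA21}, who used it for the
Gel'fand-Pinsker channel; it rests on \cite{LE18}, and we use the form with
exponential variables found in \cite{LL24}. We include its short proof. Decoding
from two consecutive blocks is the sliding-window method of \cite{Ca82,XK05}.
Codewords that fix another agent's action in the next block occur in
\cite{GHN06,CZ11}. The corner point is already singled out in \cite{ZPS11},
where it is reached by Wyner-Ziv coding and backward decoding for a smaller
class of distributions. Moving it is a form of rate splitting, in the spirit of
\cite{GRUW01}. The converse uses the auxiliary variables of \cite{ZPS12} and the
telescoping form \cite{Kr11} of the Csisz\'ar-K\"orner sum identity \cite{CK78}.
Apart from basic information inequalities and the law of large numbers, the only
result used without proof is the support lemma, stated in
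Appendix~\ref{app:prop}.

\subsection{Outline and Notation}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:dm} states the theorem
and gives the coding scheme, and Section~\ref{sec:concl} concludes. The error
analysis, the converse and the auxiliary proofs are in the Appendix.

We write $[1:M]=\{1,\dots,M\}$ and $Y_i^n=(Y_i,\dots,Y_n)$. Boldface letters are
blocks of length $n$, and $P^n_{A|B}(\dv a|\dv b)=\prod_iP_{A|B}(a_i|b_i)$.
Conditional distributions are chosen arbitrarily when the condition has
probability zero. Logarithms are binary and $h$ is the binary entropy function.

\section{System Model and Definitions}\label{sec:model}

The states $S_1,S_2,\dots$ are i.i.d.\ with law $Q_S$, and the channel
$W_{Y|X_1,X_2,S}$ is memoryless. The messages $W_c$ and $W_1$ are uniform on
$[1:M_c]$ and $[1:M_1]$, and independent of each other and of the states.

\begin{definition}
An $(M_c,M_1,n,\epsilon)$ code is given by deterministic encoders
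\[
X_1^n=\phi_1(W_c,W_1,S^n),\qquad X_{2,i}=\phi_{2,i}(W_c,S^{i-1}),\quad i\in[1:n],
\]
and a decoder $\psi$ with $\Pr\{\psi(Y^n)\neq(W_c,W_1)\}\le\epsilon$.
\end{definition}

A pair $(R_c,R_1)$ of nonnegative rates is \emph{achievable} if, for each
$\epsilon>0$, some such code has $M_c\ge2^{nR_c}$ and $M_1\ge2^{nR_1}$. The
\emph{capacity region} is the closure of the achievable pairs.

\section{Discrete Memoryless Case}\label{sec:dm}

All alphabets are finite. (A countable output alphabet is also allowed; see the
end of Appendix~\ref{app:thm}.)

\subsection{Capacity Region}

Denote by $\mc P$ the set of tuples $(S,U,V,X_1,X_2,Y)$, with $U$ and $V$ on
finite alphabets, whose law has the form
$Q_SP_{X_2}P_{V|S,X_2}P_{U,X_1|S,V,X_2}W_{Y|X_1,X_2,S}$. Equivalently,
\begin{itemize}
\item[(i)] $S$ has law $Q_S$ and is independent of $X_2$, and
\item[(ii)] the law of $Y$ given all the other variables is $W_{Y|X_1,X_2,S}$.
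\end{itemize}
Denote by $\mc C$ the set of nonnegative pairs $(R_c,R_1)$ that satisfy
\begin{equation}\label{eq:region}
\begin{aligned}
R_1&\le I(U;Y|V,X_2)-I(U;S|V,X_2),\\
R_c+R_1&\le I(U,V,X_2;Y)-I(U,V,X_2;S)
\end{aligned}
\end{equation}
for some tuple in $\mc P$. With $\Delta(A)=I(A;Y)-I(A;S)$, define the
\emph{corner} $(r_c,r_1)$ of a tuple by
\[
r_c=\Delta(V,X_2),\qquad r_c+r_1=\Delta(U,V,X_2).
\]
By the chain rule, \eqref{eq:region} reads $R_1\le r_1$ and
$R_c+R_1\le r_c+r_1$.

\begin{proposition}\label{prop}
Let $m=|\mc S||\mc X_1||\mc X_2|$.
\begin{itemize}
\item[1.] If $(r_c,r_1)$ is the corner of a tuple in $\mc P$, then so is
$(r_c+\theta r_1,(1-\theta)r_1)$, for every $\theta\in[0,1]$.
\item[2.] Alphabets with $|\mc U|\le m$ and $|\mc V|\le m+1$ give all of $\mc C$,
and $\mc C$ is closed.
\end{itemize}
\end{proposition}

\textbf{Proof:} See Appendix~\ref{app:prop}.

\begin{theorem}[Zaidi, Piantanida and Shamai \cite{ZPS12}]\label{thm}
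The capacity region equals $\mc C$.
\end{theorem}

\textbf{Proof:} The scheme is given next. Appendix~\ref{app:thm} contains its
error analysis and the converse.

\begin{remark}
Taking $(1-\theta)r_1=R_1$ in Proposition~\ref{prop} shows that $\mc C$ is also
the union of the rectangles $0\le R_c\le r_c$, $0\le R_1\le r_1$. In particular,
the constraint $r_c\ge0$ of \cite[Corollary~1]{ZPS12} does not change the region.
\end{remark}

\subsection{Coding Scheme}

We first recall the point-to-point code of \cite{LA21}. A \emph{table} on
$[1:M]\times\mc A$, with $\mc A$ finite, is an array $E=(E(w,a))$ of independent
exponential variables of mean one. For distributions $p$ and $q$ on $\mc A$, put
\[
\enc(E,w,p)=\arg\min_{a}\frac{E(w,a)}{p(a)},\qquad
\dec(E,q)=\arg\min_{(w,a)}\frac{E(w,a)}{q(a)}.
\]
Division by zero gives $\infty$, and ties are broken in a fixed order.

\begin{lemma}[\cite{LA21}]\label{lem:match}
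For fixed $w$, $p$ and $q$, the variable $A=\enc(E,w,p)$ has law $p$, and for
every $a$ with $p(a)>0$,
\[
\Pr\{\dec(E,q)\ne(w,a)\mid A=a\}\le\min\{1,\;Mp(a)/q(a)\}.
\]
\end{lemma}

\textbf{Proof:} See Appendix~\ref{app:lem}.

\medskip
\textbf{Proof of Achievability:}
The pair $(0,0)$ is achievable. Let $(R_c,R_1)$ be any other point of $\mc C$,
and let $0<\mu<1$. Apply Proposition~\ref{prop}, Part~1, with
$(1-\theta)r_1=\mu R_1$. The new corner has second coordinate $\mu R_1$, and
first coordinate at least $R_c+(1-\mu)R_1>0$. It therefore dominates
$(R_c,\mu R_1)$. Since $\mu$ can be taken close to $1$, it suffices to show that
\emph{every corner with $r_c>0$ and $r_1\ge0$ lies in the capacity region}.

Fix a tuple with such a corner, a number $0<\lambda<1$ and an integer $B\ge1$.
We use $B+1$ blocks of length $n$. Block $k$ carries submessages
$w_{c,k}\in[1:L_c]$ and $w_{1,k}\in[1:L_1]$, where
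\[
L_c=\lceil2^{n\lambda r_c}\rceil,\qquad L_1=\lceil2^{n\lambda r_1}\rceil .
\]
The submessages of block $B+1$ are set to $1$ and are not decoded.

\textbf{Codebook Generation:} Generate the following independently.
\begin{itemize}
\item[1)] An initial input $\dv X_2[1]$ with law $P_{X_2}^n$.
\item[2)] For each block $k$, a table $E_k$ on
$[1:L_c]\times(\mc V^n\times\mc X_2^n)$ and a table $E'_k$ on
$[1:L_1]\times\mc U^n$.
\item[3)] For each block $k$, a uniform random variable, which Encoder~1 uses to
draw $\dv X_1[k]$.
\end{itemize}

\textbf{Encoding:} Let $\dv S[k]$ and $\dv Y[k]$ be the state and the output in
block $k$. For $k=1,\dots,B+1$ in turn, select
\begin{align}
(\dv V[k],\dv X_2[k+1])&=\enc(E_k,w_{c,k},p_k),&
p_k(\dv v,\dv x)&=P^n_{V|S,X_2}(\dv v|\dv S[k],\dv X_2[k])\,P^n_{X_2}(\dv x),
\label{eq:enc1}\\
\dv U[k]&=\enc(E'_k,w_{1,k},p'_k),&
p'_k(\dv u)&=P^n_{U|S,V,X_2}(\dv u|\dv S[k],\dv V[k],\dv X_2[k]).
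\label{eq:enc2}
\end{align}
Encoder~1 makes both selections before block $k$, and sends $\dv X_1[k]$ drawn
from $P^n_{X_1|S,U,V,X_2}$ given $(\dv S[k],\dv U[k],\dv V[k],\dv X_2[k])$.
Encoder~2 sends $\dv X_2[k]$ in block $k$. At the end of that block it knows
$\dv S[k]$, so it can evaluate \eqref{eq:enc1} and obtain its next input. Thus it
uses only the common message and past states.

\textbf{Decoding:} Define
\begin{align}
q_k(\dv v,\dv x)&=P^n_{V|Y,X_2}(\dv v|\dv Y[k],\dv X_2[k])\,
P^n_{X_2|Y}(\dv x|\dv Y[k+1]),\label{eq:dec1}\\
q'_k(\dv u)&=P^n_{U|Y,V,X_2}(\dv u|\dv Y[k],\dv V[k],\dv X_2[k]).\label{eq:dec2}
\end{align}
The decoder knows $\dv X_2[1]$. For $k=1,\dots,B$, it takes two steps at the end
of block $k+1$, using its estimates in place of $\dv X_2[k]$ and $\dv V[k]$ in
\eqref{eq:dec1} and \eqref{eq:dec2}.

\noindent\underline{\textit{Step (a):}} It estimates
$(w_{c,k},\dv V[k],\dv X_2[k+1])$ by $\dec(E_k,q_k)$.

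\noindent\underline{\textit{Step (b):}} It estimates $(w_{1,k},\dv U[k])$ by
$\dec(E'_k,q'_k)$. If $r_1=0$, then $L_1=1$ and this step is omitted.

Appendix~\ref{app:thm} shows that the error probability tends to zero as
$n\to\infty$. Hence $\frac{B}{B+1}\lambda\,(r_c,r_1)$ is achievable, and we let
$B\to\infty$ and $\lambda\to1$. \done

\section{Conclusions}\label{sec:concl}

The two coordinates of the corner $(r_c,r_1)$ are the rates of two
Gel'fand-Pinsker codes, the first of which spans two consecutive blocks. This
accounts for the whole capacity region of \cite{ZPS12}. Describing the state to
the receiver requires no separate mechanism, because the description is part of
the codeword that carries the common message.

\appendix

\subsection{Proof of Proposition~\ref{prop}}\label{app:prop}

\textit{Part 1:} Let $J$ be independent of the tuple, with $\Pr\{J=1\}=\theta$
and $\Pr\{J=0\}=1-\theta$. Put $V'=(1,V,U)$ if $J=1$ and $V'=(0,V)$ if $J=0$.
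Replacing $V$ by $V'$ preserves (i) and (ii). Conditioning on $J$ gives
\[
\Delta(V',X_2)=(1-\theta)r_c+\theta(r_c+r_1)=r_c+\theta r_1,\qquad
\Delta(U,V',X_2)=r_c+r_1 .
\]

\textit{Part 2:} The support lemma \cite[Appendix~C]{EK11} states the following.
Given $d$ continuous real functions on the simplex of distributions on a finite
set, any mixture of distributions can be replaced by a mixture of at most $d$
distributions without changing the averages of these functions.

For a law $\pi$ of $(S,X_1,X_2)$, let $f(\pi)=H(S|X_2)-I(S,X_1;Y|X_2)$, where $Y$
is the channel output. Let $\pi_A$ be the conditional law of $(S,X_1,X_2)$ given
$A$. By (ii), for $A=V$ and for $A=(U,V)$,
\[
\Delta(A,X_2)=I(S,X_1,X_2;Y)-H(S)+\mathbb E f(\pi_A).
\]
So (i) and the corner are determined by the law of $(S,X_1,X_2)$ and the two
numbers $\mathbb Ef(\pi_V)$ and $\mathbb Ef(\pi_{U,V})$.

Apply the support lemma to the laws of $(U,S,X_1,X_2)$ given $V=v$, with $m+1$
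functions: $m-1$ coordinates of $\pi_v$, the value $f(\pi_v)$, and
$\mathbb E[f(\pi_{U,V})|V=v]$. This gives $|\mc V|\le m+1$. Then, for each $v$,
apply it to the laws $\pi_{u,v}$ with $m$ functions: $m-1$ coordinates and $f$.
The same $m$ labels for $U$ can be used for every $v$, so $|\mc U|\le m$. Both
steps preserve (i) and the corner, and (ii) defines the new $Y$.

On these fixed alphabets, the laws of $(S,U,V,X_1,X_2)$ satisfying (i) form a
compact set, on which $r_c$ and $r_1$ are continuous. Hence $\mc C$ is closed.
\done

\subsection{Proof of Lemma~\ref{lem:match}}\label{app:lem}

Let $p(a)>0$, and let $z$ range over the table positions other than $(w,a)$. For
nonnegative numbers $c=(c_z)$, let $G(c)$ be the event that $E(z)>c_zE(w,a)$ for
all $z$. Then
\[
\Pr G(c)=\int_0^\infty e^{-t}\prod_ze^{-c_zt}\,dt=\frac1{1+\sum_zc_z}.
\]
Up to a null set, $\{A=a\}=G(c)$, where $c_{(w,a')}=p(a')/p(a)$ and $c_z=0$ in
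the other rows. Here $1+\sum_zc_z=1/p(a)$, so $\Pr\{A=a\}=p(a)$.

The second claim is trivial if $q(a)=0$. Otherwise, up to a null set,
$\{\dec(E,q)=(w,a)\}=G(c')$, where $c'_{(w',a')}=q(a')/q(a)$ and so
$\sum_zc'_z\le M/q(a)$. Since $G(c+c')\subseteq G(c)\cap G(c')$,
\[
\Pr\{G(c')\mid G(c)\}\ge\frac{1/p(a)}{1/p(a)+M/q(a)}\ge1-\frac{Mp(a)}{q(a)}.
\]
\done

\subsection{Proof of Theorem~\ref{thm}}\label{app:thm}

\subsubsection{Direct Part}
Fix the submessages, and realize the channel as a function of its inputs, its
state and independent noise. Probabilities are taken over the codebook, the
states and the noise.

\textit{Law of a block.} The encoding procedure uses each table for one
selection, and the table is independent of everything generated before that
selection. By Lemma~\ref{lem:match}, the selections \eqref{eq:enc1} and
\eqref{eq:enc2} have conditional laws $p_k$ and $p'_k$ given the past. In
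particular, every $\dv X_2[k]$ has law $P^n_{X_2}$. It is independent of
$\dv S[k]$, being a function of the codebook and earlier states. Therefore
\begin{equation}\label{eq:iid}
(\dv S[k],\dv U[k],\dv V[k],\dv X_1[k],\dv X_2[k],\dv Y[k])
\ \text{ has law }\ P^n_{S,U,V,X_1,X_2,Y}\quad\text{for every }k.
\end{equation}

\textit{Error in one step.} If the decoder errs, then at its first wrong step all
earlier estimates are correct. So it suffices to bound the error probability of
each step with the true sequences in \eqref{eq:dec1} and \eqref{eq:dec2}. Write
$(E,L,w,p,q)$ for $(E_k,L_c,w_{c,k},p_k,q_k)$ in Step~(a), and for
$(E'_k,L_1,w_{1,k},p'_k,q'_k)$ in Step~(b). Let $A=\enc(E,w,p)$.

Condition on the states, the noise and all of the codebook except $E$. Then $p$
is fixed. The transmission depends on $E$ only through $A$, so on the event
$\{A=a\}$ the distribution $q$ equals a fixed distribution $q^{(a)}$. Apply
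Lemma~\ref{lem:match} with $q^{(a)}$ for each $a$, and average over $a$ and the
conditioning. This gives
\begin{equation}\label{eq:step}
\Pr\{\dec(E,q)\ne(w,A)\}\le\mathbb E\min\{1,\;L\,p(A)/q(A)\}.
\end{equation}

By \eqref{eq:iid} and the law of large numbers, applied to each factor of $p$ and
$q$, the quantity $\frac1n\log\frac{q(A)}{p(A)}$ converges in probability to
\begin{align*}
H(V|S,X_2)-H(V|Y,X_2)+I(X_2;Y)&=r_c&&\text{in Step (a)},\\
H(U|S,V,X_2)-H(U|Y,V,X_2)&=r_1&&\text{in Step (b)}.
\end{align*}
The first equality uses $I(X_2;S)=0$. Meanwhile $\frac1n\log L$ tends to
$\lambda r_c<r_c$ in Step~(a), and to $\lambda r_1<r_1$ in Step~(b) whenever that
step is performed. Hence \eqref{eq:step} tends to zero.

There are at most $2B$ steps, and the bound does not depend on the submessages.
So the error probability, averaged over the messages and the codebook, tends to
zero. Some realization of the codebook does at least as well as the average, and
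it defines a deterministic code. \done

\subsubsection{Converse Part}
Let $(R_c,R_1)$ be achievable, and take a corresponding $(M_c,M_1,n,\epsilon)$
code with $\epsilon\le1/2$. Let $T$ be uniform on $[1:n]$ and independent of
everything else. Put
\[
(S,X_1,X_2,Y)=(S_T,X_{1,T},X_{2,T},Y_T),\qquad
V=(T,W_c,S^{T-1},Y_{T+1}^n),\qquad U=W_1 .
\]
Condition (i) holds because $S_i$ has law $Q_S$ and is independent of
$(W_c,S^{i-1})$, which determines $X_{2,i}$. Condition (ii) holds because, given
$(W_c,W_1,S^n)$, the outputs are independent with laws
$W_{Y|X_1,X_2,S}(\cdot|X_{1,i},X_{2,i},S_i)$. So this tuple is in $\mc P$. Also,
$X_2$ is a function of $V$, so $r_c=\Delta(V)$ and $r_c+r_1=\Delta(U,V)$.

Let $K$ be $W_c$ or $(W_c,W_1)$, and put $K_i=(K,S^{i-1},Y_{i+1}^n)$. By the
chain rule,
\[
H(S^{i-1},Y_i^n|K)-H(S^i,Y_{i+1}^n|K)=H(Y_i|K_i)-H(S_i|K_i).
\]
Summed over $i$, the left side telescopes to
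$H(Y^n|K)-H(S^n|K)=H(Y^n|K)-nH(S)$. The right side sums to
$n[H(Y|T,K_T)-H(S|T,K_T)]$. Thus $H(Y^n|K)=n[H(Y)-\Delta(T,K_T)]$, that is,
\[
H(Y^n|W_c)=n[H(Y)-r_c],\qquad H(Y^n|W_c,W_1)=n[H(Y)-r_c-r_1].
\]
Together with $H(Y^n)\le nH(Y)$, this gives
\[
I(W_c;Y^n)\le nr_c,\qquad I(W_1;Y^n|W_c)=nr_1 .
\]
In particular $r_c,r_1\ge0$, so $(r_c,r_1)\in\mc C$. By Fano's inequality,
\[
r_c\ge(1-\epsilon)R_c-h(\epsilon),\qquad r_1\ge(1-\epsilon)R_1-h(\epsilon).
\]
Hence the points $(\min\{R_c,r_c\},\min\{R_1,r_1\})$ of $\mc C$ converge to
$(R_c,R_1)$ as $\epsilon\to0$. Since $\mc C$ is closed, it contains every
achievable pair and therefore the capacity region. \done

\subsubsection{Countable Output Alphabet}
Only $\mc S$, $\mc X_1$ and $\mc X_2$ are explicitly required to be finite in
\cite{ZPS12}, so we add the case of countably infinite $\mc Y$. The direct part
is unchanged, because $Y$ enters it only as a condition in distributions on
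finite sets. Proposition~\ref{prop} is also unchanged. Indeed, let $A$ be a
function of $(S,U,V,X_1,X_2)$ with range $\mc A$. In $H(A|Y)$, the term of each
$y$ is continuous in the law of these variables and is at most
$\log|\mc A|\sum_{s,x_1,x_2}W_{Y|X_1,X_2,S}(y|x_1,x_2,s)$, which is summable in
$y$. So all the information quantities used there remain continuous.

For the converse, take a code with error probability at most $\epsilon\le1/4$.
Merge all but finitely many output letters into one, keeping enough letters that
the error probability is at most $2\epsilon$. The argument above applies to the
merged channel. Restoring the original output cannot decrease either right-hand
side of \eqref{eq:region}, so the points obtained lie in $\mc C$, and we conclude
as before. \done

\end{document}
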